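\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\M{\mathcal{M}}
\newcommand\ZZ{\mathrm{Z}}
\newcommand\Ab{\mathrm{A}}
\newcommand\mG{\mathcal{G}}
\newcommand\Poly{\mathrm{Poly}}
\newcommand\Tor{\mathrm{Tor}}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Totally disconnected Host--Kra factors]{A short proof of the structure theorem for totally disconnected Host--Kra factors}
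\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a countable abelian group. Jamneshan, Shalom and Tao proved that an ergodic $\Gamma$-system of order $k$ with totally disconnected structure groups is a factor of a Weyl system of order $k$, once the acting group has been made torsion-free. We give a short proof that starts from the description of Host--Kra factors as towers of abelian extensions. It rests on one statement that involves no dynamics: on a graded torsion-free profinite group, every measurable cubical cocycle with finite coefficients is a coboundary. We also give short proofs of their two applications, the double coset representation and the weak inverse theorem for the Gowers norms in bounded torsion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classes of measure-preserving systems}

This paper concerns the extent to which systems of finite order are described by polynomials. We first fix the notation needed to state the results. The background that we assume is listed in Appendix \ref{app}.

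The letter $\Gamma$ denotes a countable abelian group. It is \emph{$m$-torsion} if $m\Gamma=0$, and it is always a quotient of $\Z^\omega=\bigoplus_{n\ge1}\Z$. A \emph{$\Gamma$-system} $X$ is a Lebesgue probability space $(X,\mu)$ with a measure-preserving action $T$ of $\Gamma$. We write $Y\le X$ when $Y$ is a factor of $X$, and then regard functions on $Y$ as functions on $X$. Compact groups are abelian and metrizable, $\T=\R/\Z$, and $e(\theta)=e^{2\pi i\theta}$. The measurable maps from $X$ to a compact group $U$, modulo null sets, form a Polish group $\M(X,U)$ under convergence in measure.

An ergodic system $X$ has Host--Kra factors $\ZZ^0(X)\le\ZZ^1(X)\le\dots\le X$, and is \emph{of order $k$} if $X=\ZZ^k(X)$. The factor $\ZZ^0(X)$ is trivial, and each later one is a skew product
\begin{equation}\label{tower}
\ZZ^j(X)=\ZZ^{j-1}(X)\rtimes_{\rho_j}U_j,\qquad T^\gamma(y,u)=(T^\gamma y,\,u+\rho_{j,\gamma}(y)).
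\end{equation}
The compact groups $U_j$ are the \emph{structure groups} of $X$.

\begin{definition}[Polynomials]
Write $\partial_\gamma P=P\circ T^\gamma-P$. The group $\Poly_{\le d}(X,U)$ of \emph{polynomials of degree $\le d$} consists of those $P\in\M(X,U)$ annihilated by every $\partial_{\gamma_1}\cdots\partial_{\gamma_{d+1}}$; it is zero for $d<0$. We omit $U$ when $U=\T$. Let $\Tor_d(X)$ be the torsion subgroup of $\Poly_{\le d}(X)$, and let $\Ab^d(X)$ be the factor that it generates.
\end{definition}

\begin{definition}[Totally disconnected, Weyl, and divisible systems]
Let $X$ be ergodic of order $k$.
\begin{itemize}
\item $X$ is \emph{totally disconnected} if $U_1,\dots,U_k$ are totally disconnected, that is, profinite.
\item $X$ is \emph{Weyl} if \eqref{tower} can be chosen with every $\rho_{j,\gamma}$ of degree $\le j-1$. Equivalently, the $U_j$-coordinate is a polynomial of degree $\le j$ for each $j$. A \emph{torsion-free profinite Weyl system} is one whose structure groups are torsion-free and profinite.
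\item $X$ is \emph{$k$-divisible} if $\Poly_{\le d}(X)$ is a divisible group for all $d\le k$, and \emph{$\infty$-divisible} if this holds for all $d$.
\end{itemize}
\end{definition}

\subsection{Main results}

Our aim is a simple proof of the main theorem of Jamneshan, Shalom and Tao \cite{jst}; see the abstract and Corollary 1.7 there.

\begin{theorem}[Weyl extensions]\label{main}
Let $k\ge1$, and let $X$ be an ergodic $\Gamma$-system of order $k$.
\begin{itemize}
\item[(i)] If $\Gamma$ is torsion-free and $X$ is totally disconnected, then $X$ is a factor of an ergodic Weyl $\Gamma$-system of order $k$ that is totally disconnected and $\infty$-divisible.
\item[(ii)] If $\Gamma$ is arbitrary and $X$ is totally disconnected, then the same conclusion holds for $X$ viewed as a $\Z^\omega$-system through a surjection $\Z^\omega\to\Gamma$. When $\Gamma$ is $m$-torsion, $X$ is automatically totally disconnected.
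\end{itemize}
\end{theorem}

We also recover the result on which their proof is built, \cite[Theorem 1.6]{jst}. It turns out to need no hypothesis on $\Gamma$.

\begin{theorem}[Divisible systems are Weyl]\label{div-weyl}
An ergodic, totally disconnected, $k$-divisible $\Gamma$-system of order $k$ is Weyl and $\infty$-divisible.
\end{theorem}

Both theorems follow from the next statement, which is the one suited to induction.

\begin{theorem}[The factor generated by torsion polynomials]\label{core}
Let $W$ be an ergodic $\Gamma$-system such that $\Tor_d(W)$ is divisible for all $d\le k$. Then:
\begin{itemize}
\item[(i)] every totally disconnected factor of $W$ of order $k$ is a factor of $\Ab^k(W)$;
\item[(ii)] $\Ab^k(W)$ is a torsion-free profinite Weyl system of order $k$, and is $\infty$-divisible.
\end{itemize}
\end{theorem}

These three theorems are proved in Sections \ref{sec-torsion}--\ref{sec-ext}. The remaining sections treat the two applications given in \cite{jst}. The first is \cite[Theorem 1.8(ii)]{jst}.

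\begin{theorem}[Double cosets]\label{double}
Let $\Gamma$ be torsion-free, and let $X$ be an ergodic totally disconnected $\Gamma$-system of order $k$. There exist a Polish group $\mG$ with a filtration of degree $k$, a homomorphism $\phi\colon\Gamma\to\mG$, and closed subgroups $\Lambda,K$ with the following properties. The space $\mG/\Lambda$ is compact and carries a $\mG$-invariant probability measure, $\phi(\Gamma)$ normalizes $K$, and $K\backslash\mG/\Lambda$ is compact, metrizable, and isomorphic to $X$ as a $\Gamma$-system.
\end{theorem}

\subsection{Application: the Gowers norms on groups of bounded torsion}

The second application combines \cite[Theorems 1.12 and 1.15]{jst}. Polynomials on a group are defined using its translation action on itself.

\begin{theorem}[Weak inverse theorem]\label{gowers}
Let $k,m\ge1$ and $\delta>0$, and put $L=m^{k^2(k+1)/2}$. There exist $\eps=\eps(\delta,k,m)>0$ and $C=C(k,m)$ with the following property. Let $G$ be a finite $m$-torsion abelian group, and let $f\colon G\to\C$ satisfy $|f|\le1$ and $\|f\|_{U^{k+1}(G)}>\delta$.
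\begin{itemize}
\item[(i)] For every surjective homomorphism $q\colon H=(\Z/L\Z)^r\to G$ there is $P\in\Poly_{\le k}(H)$ with $LP=0$ and $|\E_{x\in H}f(q(x))e(-P(x))|>\eps$.
\item[(ii)] For a suitable such $q$ there is a section $\sigma\colon G\to H$ such that $P\circ\sigma\in\Poly_{\le C}(G)$ and $|\E_{x\in G}f(x)e(-P(\sigma(x)))|>\eps$.
\end{itemize}
\end{theorem}

\subsection{Method and earlier work}

The proof in \cite{jst} follows Bergelson, Tao and Ziegler \cite{btz} in working with the $\Gamma$-cocycles $\rho_j$. Peeling off a structure group destroys the cocycle equation. That proof therefore needs quasi-cocycles, polynomial integration lemmas, descent of type, and separate low and high order cases. It obtains $\infty$-divisibility by an independent argument with symmetric multilinear maps, and it preserves total disconnectedness by lifting connected groups through the tower.

We work instead with the alternating sum of the top coordinate over a Host--Kra cube. Over a Weyl base this is a function on an explicit compact group, and it obeys two identities that do not mention $\Gamma$. These identities survive both differentiation and passage to quotients, so none of the devices above is needed. Proposition \ref{vanish} solves the identities. Applied to the top coordinate it gives the Weyl property, and applied to a measurable root of a polynomial it gives $\infty$-divisibility.

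The identities are those of a nilspace cocycle in the sense of Antol\'in Camarena and Szegedy \cite{acs}. The closest earlier result is due to Szegedy \cite[Theorems 5 and 7]{szegedy}, who showed that extensions of finite rank discrete free nilspaces split, and that morphisms from them to finite nilspaces are periodic. Lemma \ref{finite} is his result in the language of cocycles, and the induction on the degree is also his. To apply his result to dynamics one would normally identify $\ZZ^k(X)$ with a compact nilspace \cite{cs} and then use the inverse limit theorem of \cite{acs}. Candela, Gonz\'alez-S\'anchez and Szegedy obtain related extension and inverse theorems by such methods \cite{cgss-abramov,cgss-torsion,cgss-nil}. Here those two structure theorems are replaced by Lemma \ref{haar} and one application of the open mapping theorem. No result about nilspaces, and no result proved in \cite{jst}, is assumed.

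Adjoining roots of polynomials is an idea of Shalom \cite{shalom}, developed in \cite{jst}. Other borrowed ideas are credited where they occur. Stronger inverse theorems than Theorem \ref{gowers} are now known by longer arguments, and we do not recover them: one may take $C=k$ \cite{towers}, and all finite abelian groups are treated in \cite{cgss-jt}.

\section{Bounded torsion and total disconnectedness}\label{sec-torsion}

In this section we show that torsion polynomials generate totally disconnected systems.

\begin{lemma}[Periodicity]\label{period}
Let $S$ be an endomorphism of an $m$-torsion abelian group. If $(S-1)^{d+1}g=0$, then $S^{m^d}g=g$.
\end{lemma}

\begin{proof}
Modulo $m$, the polynomial $S^m-1$ is divisible by $(S-1)^2$. Hence $S^{m^d}-1$ is divisible by $(S-1)^{2^d}$, and $2^d\ge d+1$.
\end{proof}

Let $X_N$ denote the factor of $X$ formed by the $N\Gamma$-invariant sets. Part (i) below is \cite[Theorem 1.4]{jst}. As there, the point is that eigenvalues have finite order.

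\begin{lemma}\label{td}
Let $X$ be ergodic of order $k$.
\begin{itemize}
\item[(i)] If $X=X_m$, then its structure groups are $m$-torsion, and hence totally disconnected.
\item[(ii)] If the factors $X_N$, $N\ge1$, generate $X$, then $X$ is totally disconnected.
\end{itemize}
In particular, for any ergodic $W$, the factor $\Ab^k(W)$ is totally disconnected of order $k$.
\end{lemma}

\begin{proof}
By the mean ergodic theorem, $\E(\cdot|X_N)$ maps the functions on any factor to functions on that factor. Both hypotheses therefore pass to $\ZZ^j(X)$, and it suffices to treat $U_k$. We claim that rotation by $Nu$ acts trivially on $X_N$ for all $u\in U_k$. This gives (i). It also gives (ii), since the identity component of $U_k$ is divisible and so acts trivially on every $X_N$.

Rotation by $u$ commutes with $\Gamma$, so it induces an automorphism $S$ of $Y=X_N$. Let $R$ apply $S$ at one vertex of $Y^{[k-1]}$. By Lemma \ref{cubes}(iii), $R\times\id$ preserves $\mu_Y^{[k]}$. Hence $R$ preserves $\mu_Y^{[k-1]}$ and fixes its invariant functions, so $R$ is an automorphism of almost every ergodic component $\Omega$ of $Y^{[k-1]}$.

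If $\psi$ is an eigenfunction on $\Omega$, then $\psi\circ R$ is a constant multiple of $\psi$, and $\psi^N$ is constant. Thus $\psi\circ R^N=\psi$. The functions $\psi\otimes\overline\psi$ span the invariant functions on $\Omega\times\Omega$, so $R^N\times\id$ fixes the invariant functions on $Y^{[k]}$. Consequently, applying $S^N$ at one vertex preserves $\mu_Y^{[k+1]}$. For $f\in L^\infty(Y)$ this gives $\|f\circ S^N-f\|_{U^{k+1}}=0$, and so $f\circ S^N=f$, as claimed.

Finally, $\Ab^k(W)$ has order $k$ by Lemma \ref{cubes}(i), and it satisfies the hypothesis of (ii) by Lemma \ref{period}.
\end{proof}

\section{Obtaining roots by extension}\label{sec-roots}

In this section we arrange the hypothesis of Theorem \ref{core}. We use a relative form of the separation lemma \cite[Lemma C.1]{btz}.

\begin{lemma}\label{rigid}
Let $X$ be ergodic, let $Y\le X$, and let $P\in\Poly_{\le d}(X)$. If the $L^2$ distance from $e(P)$ to $L^2(Y)$ is less than $2^{-d}$, then $P$ is $Y$-measurable.
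\end{lemma}

\begin{proof}
We induct on $d$, the case $d=0$ being trivial. Put $g=\E(e(P)|Y)$, which is not zero. The function $e(\partial_\gamma P)$ is at distance less than $2^{1-d}$ from $(g\circ T^\gamma)\overline g$, so it is $Y$-measurable. Hence $g\circ T^\gamma=e(\partial_\gamma P)g$. Thus $g\,e(-P)$ is invariant, and so is a non-zero constant.
\end{proof}

Taking $Y$ trivial and using the separability of $L^2(X)$, we see that $\Tor_d(X)$ is countable. Extensions built from polynomial sequences, as in the next proof, also appear in \cite{cgss-abramov}.

\begin{proposition}[Adjoining roots]\label{roots}
If $\Gamma$ is torsion-free, then every ergodic $\Gamma$-system $X$ has an ergodic extension $W$ in which $\Tor_d(W)$ is divisible for all $d$.
\end{proposition}

\begin{proof}
Let $D\le\T^\Gamma$ be the compact group of polynomials of degree $\le d$ on $\Gamma$, with the shift action. This group is divisible. For $\Gamma=\Z^r$, divide the coefficients in Newton's expansion
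\begin{equation}\label{newton}
p(x)=\sum_{a_1+\dots+a_r\le d}c_a\binom{x_1}{a_1}\cdots\binom{x_r}{a_r}.
\end{equation}
The general case follows by compactness, since finitely generated subgroups of $\Gamma$ are free.

Let $P\in\Tor_d(X)$ and $n\ge1$. For almost every $x$, the set
\[
\{p\in D: np(\gamma)=P(T^\gamma x)\text{ for all }\gamma\}
\]
is a coset of the $n$-torsion subgroup of $D$. Integrating the Haar measures of these cosets against $\mu$ gives an invariant measure on $X\times D$. Almost every ergodic component of it extends $X$, and on such a component $Q(x,p)=p(0)$ is a polynomial of degree $\le d$ with $nQ=P$.

There are countably many triples $(d,P,n)$. Repeating the construction and taking inverse limits, we obtain ergodic systems $X=W^{(0)}\le W^{(1)}\le\cdots$ such that each element of $\Tor_d(W^{(i)})$ has roots of all orders in $\Tor_d(W^{(i+1)})$. Let $W$ be their inverse limit. By Lemma \ref{rigid}, every polynomial on $W$ is measurable in some $W^{(i)}$.
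\end{proof}

\section{From roots to Weyl}\label{sec-weyl}

In this section we prove Theorem \ref{core}. We first state the key proposition.

A \emph{graded group} is a compact group $U=U_1\times\dots\times U_k$, where the elements of $U_j$ are said to have degree $j$. Every map $c\colon\{0,1\}^n\to U$ has a unique expansion $c(\omega)=\sum_S a_S\prod_{i\in S}\omega_i$. We call $c$ an \emph{$n$-cube} if, for each $j$, its $U_j$-component has degree $\le j$ in $\omega$. Equivalently, this component has zero alternating sum on every face of dimension $j+1$.

The $n$-cubes form a compact group $C^n(U)$, which we give its Haar measure. It is generated by the maps $u1_\alpha$ with $u\in U_j$ and $\alpha$ a face of codimension $\min(j,n)$. Restriction to a face of dimension $l$ is a homomorphism onto $C^l(U)$, and so preserves Haar measure. For a function $g$ on $U$, put
\[
\partial_ug=g(\cdot+u)-g,\qquad \Delta^ng(c)=\sum_{\omega\in\{0,1\}^n}(-1)^{|\omega|}g(c(\omega)).
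\]
For $n\ge1$ we write $c=(c_0,c_1)$, where $c_0,c_1$ are the restrictions to $\omega_n=0$ and $\omega_n=1$. A \emph{triple} is a tuple $(c_0,c_1,c_2)$ such that $(c_0,c_1)$ and $(c_0,c_2)$ are $n$-cubes. Triples form a compact group, in which each pair $(c_a,c_b)$ with $a\ne b$ is a Haar distributed cube.

\begin{definition}[Cubical cocycles]
Let $A$ be a finite abelian group. An \emph{$n$-cocycle} on $U$ is an element $\Phi\in\M(C^n(U),A)$ that is invariant under permutations of $\omega_1,\dots,\omega_n$ and, if $n\ge1$, satisfies
\begin{equation}\label{add}
\Phi(c_0,c_1)+\Phi(c_1,c_2)=\Phi(c_0,c_2)
\end{equation}
for almost every triple. The cocycles $\Delta^ng$ with $g\in\M(U,A)$ are the \emph{coboundaries}.
\end{definition}

\begin{proposition}[Trivial cohomology]\label{vanish}
On a torsion-free profinite graded group, every $n$-cocycle with values in a finite abelian group $A$ is a coboundary.
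\end{proposition}

We postpone the proof and first deduce Theorem \ref{core}. We identify a Weyl system of order $k$ with the graded group $U_1\times\dots\times U_k$ by means of its polynomial coordinates.

\begin{lemma}\label{haar}
On a Weyl system $Y=U$, the Host--Kra measure $\mu^{[n]}$ is the Haar measure of $C^n(U)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cubes}(i), $\mu^{[n]}$ is carried by $C^n(U)=C^n(U_1\times\dots\times U_{k-1})\times C^n(U_k)$. Its marginal on the first factor is Haar measure by induction on $k$. It is invariant under the second factor by Lemma \ref{cubes}(iii).
\end{proof}

\begin{corollary}\label{infty}
A torsion-free profinite Weyl system $Y$ is $\infty$-divisible.
\end{corollary}

\begin{proof}
Given $P\in\Poly_{\le d}(Y)$ and $n\ge1$, choose any measurable $Q$ with $nQ=P$. Then $\Delta^{d+1}Q$ is a cocycle with values in $A=\frac1n\Z/\Z$, so it equals $\Delta^{d+1}g$ for some $A$-valued $g$. Thus $Q-g$ has degree $\le d$, and $n(Q-g)=P$.
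\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
We induct on $k$, the case $k=0$ being trivial. Thus $Y=\Ab^{k-1}(W)$ is a torsion-free profinite Weyl system, which we identify with a graded group $U$.

(i) Let $X\le W$ be totally disconnected of order $k$. Write $X=\ZZ^{k-1}(X)\rtimes_\rho V$, with vertical coordinate $v\colon X\to V$. By induction $\ZZ^{k-1}(X)\le Y$. A character $\xi\in\widehat V$ has finite image $A$. By Lemmas \ref{cubes}(ii) and \ref{haar}, the function $\Delta^{k+1}(\xi\circ v)$ on $W^{[k+1]}$ descends to $C^{k+1}(U)$, where it has the form $F(c_0)-F(c_1)$. It therefore obeys \eqref{add}. It is permutation invariant because $\Delta^{k+1}$ and $\mu^{[k+1]}$ are. By Proposition \ref{vanish} it equals $\Delta^{k+1}g$ for some $g\in\M(Y,A)$, which means that
\begin{equation}\label{vertical}
\xi\circ v-g\in\Tor_k(W).
\end{equation}
So $\xi\circ v$ is $\Ab^k(W)$-measurable for every $\xi$, and $X\le\Ab^k(W)$.

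(ii) By Lemma \ref{td}, the preceding paragraph applies to $X=\Ab^k(W)$. Now $Y$ is a factor of $X$ of order $k-1$, so $\ZZ^{k-1}(X)=Y$.

Let $P\in\Tor_k(W)$. Rotating an edge by $u\in V$ preserves $\mu_X^{[k+1]}$, and hence the identity $\Delta^{k+1}P=0$. Subtracting gives $\Delta^1\partial_uP=0$, so $\partial_uP$ is a constant $\xi_P(u)$. The function $\xi_P$ is a character, and $P-\xi_P\circ v$ is $Y$-measurable. By \eqref{vertical} every character arises in this way, so we have a short exact sequence
\[
0\to\Tor_k(Y)\to\Tor_k(W)\to\widehat V\to0.
\]
The middle group is divisible, so $\widehat V$ is divisible and $V$ is torsion-free. The group on the left is divisible by Corollary \ref{infty}, so the sequence splits. A splitting has the form $\xi\mapsto\xi\circ v+g_\xi$, where $g_\xi\in\M(Y,\T)$ is additive in $\xi$. Since $\widehat V$ is countable, duality gives $g\in\M(Y,V)$ with $g_\xi=\xi\circ g$. The new vertical coordinate $v+g$ is a polynomial of degree $\le k$. Hence $X$ is a torsion-free profinite Weyl system, and it is $\infty$-divisible by Corollary \ref{infty}.
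\end{proof}

The rest of this section proves Proposition \ref{vanish}.

\subsection{Differentiating a cocycle}

\begin{lemma}\label{derive}
Let $\Phi$ be an $n$-cocycle on a graded group $U$, with $n\ge1$. Let $u\in U_j$, put $i=\min(j,n)$, and let $\alpha$ be the face $\omega_1=\dots=\omega_i=0$. There is an $(n-i)$-cocycle $\Phi_u$ such that
\[
\Phi(c+u1_\alpha)-\Phi(c)=\Phi_u(c|_\alpha)
\]
almost everywhere. If $\Phi_u=0$, then $\Phi$ is invariant under $u1_\beta$ for every face $\beta$ of codimension $i$.
\end{lemma}

\begin{proof}
Call the left-hand side $\Psi(c)$. Fix $t\le i$. By symmetry, \eqref{add} also holds when cubes are split along $\omega_t$, and in this splitting $u1_\alpha=(h,0)$ for some $h$. Comparing \eqref{add} at $(c_0,c_1,c_2)$ and at $(c_0+h,c_1,c_2)$ gives $\Psi(c_0,c_1)=\Psi(c_0,c_2)$. As $c_1$ and $c_2$ are independent given $c_0$, the function $\Psi$ depends only on $c_0$. So $\Psi$ is invariant under the cubes that vanish on $\{\omega_t=0\}$. By the monomial expansion, these cubes, for $t\le i$, generate the kernel of $c\mapsto c|_\alpha$. Thus $\Psi$ descends to a function $\Phi_u$ on $C^{n-i}(U)$.

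Clearly $\Phi_u$ is permutation invariant. If $i<n$, then $u1_\alpha=(h,h)$ in the splitting along $\omega_n$. Translating triples by $(h,h,h)$ shows that $\Psi$ satisfies \eqref{add}, and hence so does $\Phi_u$.

Finally, \eqref{add} implies $\Phi(c_1,c_0)=-\Phi(c_0,c_1)$. So all symmetries of $\{0,1\}^n$ preserve $\Phi$ up to sign. They act transitively on the faces of codimension $i$, which gives the last claim.
\end{proof}

Directly from the definition, for $u,u'\in U_j$ we have
\begin{equation}\label{rules}
(\Delta^ng)_u=\Delta^{n-i}\partial_ug,\qquad \Phi_{u+u'}=\Phi_u+\Phi_{u'}(\cdot+u).
\end{equation}

\subsection{The finite case}

Grade $(\Z/N\Z)^r$ by assigning a degree to each standard basis vector.

\begin{lemma}\label{finite}
Every $n$-cocycle $\Phi$ on $(\Z/N\Z)^r$ becomes a coboundary when pulled back to $(\Z/N'\Z)^r$, for some multiple $N'$ of $N$.
\end{lemma}

\begin{proof}
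We induct on $n$, and for fixed $n$ on $r$. If $n=0$ there is nothing to prove. If $n\ge1$ and $r=0$, then $\Phi=0$ by \eqref{add}. Otherwise let $u$ be the last basis vector. After replacing $N$ by a multiple, we have $\Phi_u=\Delta^{n-i}f$ for some $f$. The function
\[
g(x,t)=\sum_{0\le s<t}f(x,s)\qquad (x\in(\Z/N\Z)^{r-1},\ t\ge0)
\]
has period $N|A|$ in $t$. After replacing $N$ by $N|A|$, it is defined on our group and satisfies $\partial_ug=f$. Then $(\Phi-\Delta^ng)_u=0$ by \eqref{rules}. By Lemma \ref{derive}, $\Phi-\Delta^ng$ is invariant under all cubes in the last factor. It descends to a cocycle on $(\Z/N\Z)^{r-1}$, to which the induction hypothesis applies.
\end{proof}

\subsection{Descending to a finite quotient}

For $g\in\M(U,A)$, let $\|g\|$ be the measure of $\{g\ne0\}$. We have
\begin{equation}\label{small}
\Delta^lg=0\ \text{ and }\ \|g\|<2^{-l}\quad\Longrightarrow\quad g=0.
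\end{equation}
Indeed, in a random $l$-cube with $c(0)=y$, each of the other $2^l-1$ vertices is uniformly distributed. With positive probability $g$ vanishes at all of them, which forces $g(y)=0$ for almost every $y$.

\begin{proof}[Proof of Proposition \ref{vanish}]
We induct on $n$, the case $n=0$ being trivial. We first find open subgroups $U_j'\le U_j$ such that, after a coboundary has been subtracted, $\Phi$ is invariant under $C^n(U_1'\times\dots\times U_k')$. Suppose that $\Phi$ is already invariant under $C^n(U'_{<j})$, where $U'_{<j}=U_1'\times\dots\times U_{j-1}'$, and put $l=n-\min(j,n)$.

The $l$-cocycles form a closed subgroup of $\M(C^l(U),A)$. By induction, $\Delta^l$ maps $\M(U,A)$ onto this subgroup. A continuous surjective homomorphism of Polish groups is open \cite[Theorem 1.2.6]{bk}, and $\Phi_u\to0$ in measure as $u\to0$. So for all $u$ in some open subgroup $U_j'\le U_j$ we can solve
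\[
\Phi_u=\Delta^lF_u,\qquad \|F_u\|<2^{-l-2}.
\]
The solution is unique by \eqref{small}, and $F_u\to0$ as $u\to0$ by openness. Since $\Phi_u$ is invariant under translation by $U'_{<j}$, so is $F_u$. Moreover, \eqref{rules} and \eqref{small} give
\begin{equation}\label{Fcoc}
F_{s+u}=F_s+F_u(\cdot+s)\qquad(s,u\in U_j').
\end{equation}
In particular $u\mapsto F_u$ is continuous, and we may choose $F_u(y)$ jointly measurable.

We integrate \eqref{Fcoc} in the usual way (cf.\ \cite[Lemma C.8]{hk}). As a measure space with an action of $U_j'$, the group $U/U'_{<j}$ is a product $B\times U_j'$. For a generic $t_0\in U_j'$, put $g(b,t_0+s)=F_s(b,t_0)$. By \eqref{Fcoc} and Fubini's theorem, $\partial_ug=F_u$ for almost every $u\in U_j'$, and hence for every $u\in U'_j$ by continuity. Thus $(\Phi-\Delta^ng)_u=0$ for these $u$, and $\Phi-\Delta^ng$ is invariant under $C^n(U_j')$. It is still invariant under $C^n(U'_{<j})$, because $g$ is a function on $U/U'_{<j}$.

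After $k$ such steps, $\Phi$ is the pullback of a cocycle on the finite graded group $E=\prod_jU_j/U_j'$. Choose a graded surjection $(\Z/N\Z)^r\to E$. By Lemma \ref{finite} we may take $N$ so that this cocycle pulls back to a coboundary $\Delta^nh$. Each $\widehat{U_j}$ is divisible, hence injective, so by duality $U\to E$ lifts to a continuous graded homomorphism $\lambda\colon U\to(\Z/N\Z)^r$. Then $\Phi=\Delta^n(h\circ\lambda)$.
\end{proof}

\section{Obtaining the Weyl extension}\label{sec-ext}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), let $W$ be the extension of $X$ given by Proposition \ref{roots}. By Theorem \ref{core}, $\Ab^k(W)$ extends $X$ and has all the required properties. For (ii), passing to $\Z^\omega$ does not change the set of transformations that act. So it changes neither the Host--Kra factors nor the structure groups, and (i) applies. The last assertion is Lemma \ref{td}(i).
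\end{proof}

\begin{proof}[Proof of Theorem \ref{div-weyl}]
The torsion subgroup of a divisible group is divisible, so Theorem \ref{core} applies with $W$ equal to the given system. Part (i) gives $W=\Ab^k(W)$, and part (ii) gives the conclusion.
\end{proof}

\section{Constructing the double coset system}\label{sec-double}

In this section we prove Theorem \ref{double}. By Section \ref{sec-ext}, it suffices to treat an arbitrary factor $X$ of a torsion-free profinite Weyl system $Y=U$ of order $k$. The groups $\mG$ and $K$ are essentially those of \cite[Section 7]{jst}. We control the topology of the quotient with dual functions, in place of the measure on $K$ constructed there.

\subsection{Continuous functions}

For bounded $f_\omega$, the dual function
\[
y\mapsto\int_{\{h\in C^n(U):\,h(0)=0\}}\ \prod_{\omega\ne0}f_\omega(y+h(\omega))\,dh
\]
is continuous, since translation is continuous in $L^1(U)$. If $P$ is a polynomial, then $e(P)$ is a dual function, so we may take all polynomials to be continuous. Then $\Gamma$ acts on $U$ by homeomorphisms. The action is distal, being a tower of group extensions, and it has a dense orbit by ergodicity. Hence it is minimal.

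Let $\mathcal C$ be the $C^*$-algebra of continuous $X$-measurable functions on $U$. If the $f_\omega$ are $X$-measurable, then their dual function lies in $\mathcal C$, by the formula in Proposition \ref{background}(i). So a bounded $X$-measurable $f$ that is orthogonal to $\mathcal C$ has $\|f\|_{U^{k+1}}=0$, and vanishes. Thus $\mathcal C$ generates $X$.

\subsection{The nilpotent group}

For $i\ge1$, let $\mG_i$ consist of the homeomorphisms $g$ of $U$ such that $P\circ g-P\in\Poly_{\le d-i}(Y)$ for all $d$ and all $P\in\Poly_{\le d}(Y)$. These are closed subgroups of the Polish group of homeomorphisms of $U$. As with unitriangular matrices, $[\mG_i,\mG_j]\le\mG_{i+j}$. The group $\mG_{k+1}$ is trivial because $\Poly_{\le k}(Y)$ separates points.

Put $\mG=\mG_1$. Testing against characters of the coordinates shows that each $g\in\mG$ has the form
\begin{equation}\label{triangular}
g(y)=(y_j+P_j(y))_{j=1}^k,\qquad P_j\in\Poly_{\le j-1}(Y,U_j).
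\end{equation}
Conversely, let $g$ have this form. Each $P_j$ depends only on $y_1,\dots,y_{j-1}$, so $g$ is a measure-preserving homeomorphism. The map
\[
\tilde g\colon(c_0,c_1)\mapsto(c_0,g\circ c_1)
\]
adds to the $U_j$-component of a cube a term of degree $\le j$ that depends only on the earlier components. So $\tilde g$ preserves $C^n(U)$ and its Haar measure. Applying $\tilde g$ to $\Delta^{d+1}P=0$ gives $\Delta^d(P\circ g-P)=0$, and thus $g\in\mG$.

In particular $\mG$ contains $\phi(\gamma)=T^\gamma$ and all translations of $U$. Let $\Lambda$ be the stabilizer of $0$. The translations provide a continuous inverse to $\mG/\Lambda\to U$, so $Y=\mG/\Lambda$.

\subsection{The quotient}

Let $K$ be the group of those $g\in\mG$ that fix every function in $\mathcal C$. It is closed and normalized by $\phi(\Gamma)$. The next lemma identifies $K\backslash\mG/\Lambda$ with the spectrum of $\mathcal C$, which is a compact metrizable model of $X$. This proves Theorem \ref{double}.

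\begin{lemma}
If $\mathcal C$ does not separate $y,z\in U$, then $z\in Ky$.
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Let $\mathcal C'\subset\mathcal C$ and $K'$ be the objects attached to the factor $X'=\ZZ^{k-1}(X)$ of $Y'=\ZZ^{k-1}(Y)$. Write $X=X'\rtimes V$, with vertical coordinate $v$.

By Lemma \ref{cubes}(ii), $\Delta^{k+1}v$ depends only on the images of the vertices in $X'$. Rotating an edge by $u\in U_k$ therefore shows that $\partial_uv$ is constant. Hence
\[
v(y',y_k)=\varphi(y_k)+F(y')
\]
for a continuous homomorphism $\varphi\colon U_k\to V$ and some $F\in\M(Y',V)$. If $\xi\in\widehat V$ and $\xi\circ\varphi=0$, then $e(\xi\circ v)$ is $Y'$-measurable. Its $U^k$ seminorm is then positive, which forces $\xi=0$. So $\varphi$ is surjective.

Let $s\in K'$. The function $\Delta^{k+1}F=\Delta^{k+1}v$ is invariant under $\tilde s$, so $F\circ s-F$ has degree $\le k-1$. Since $\Poly_{\le k-1}(Y')$ is divisible, the homomorphism $\xi\mapsto\xi\circ(F\circ s-F)$ extends from $\widehat V$ to $\widehat{U_k}$. That is, $F\circ s-F=\varphi\circ q$ for some $q\in\Poly_{\le k-1}(Y',U_k)$. The map $(y',y_k)\mapsto(sy',y_k-q(y'))$ has the form \eqref{triangular} and fixes $X'$ and $v$. Thus $s$ lifts to $K$.

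By induction we may now assume that $z=y+u$ with $u\in U_k$. Let $\xi\in\widehat V$. The algebra $\mathcal C$ is $U_k$-invariant and dense in $L^2(X)$, which contains $e(\xi\circ v)$. Fourier projection therefore gives a non-zero $\psi\in\mathcal C$ with $\psi(\cdot+w)=e(\xi(\varphi(w)))\psi$ for all $w\in U_k$. By minimality, after shifting $\psi$ by an element of $\Gamma$ we have $\psi(y)\ne0$. Since $\psi(z)=\psi(y)$, we get $\xi(\varphi(u))=0$. So $\varphi(u)=0$, and translation by $u$ belongs to $K$.
\end{proof}

\section{Application to the Gowers uniformity norms}\label{sec-gowers}

In this section we prove Theorem \ref{gowers}. We first bound the torsion of the polynomials involved.

\begin{lemma}\label{exponent}
Let $X$ be a factor of a Weyl system $U$ of order $k$, and suppose that the structure groups of $X$ are $m$-torsion. Then every function on $X$ is invariant under translation by $MU$, where $M=m^{k(k+1)/2}$.
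\end{lemma}

\begin{proof}
Suppose that translation by $u\in U$ fixes the functions on $\ZZ^{j-1}(X)$, and let $v$ be the vertical coordinate of $\ZZ^j(X)$. Adding $u$ on a face of codimension one preserves Haar measure on cubes. It does not change $\Delta^{j+1}v$, by Lemma \ref{cubes}(ii), so $\Delta^j\partial_uv=0$. Repeating this $j$ more times gives $\partial_u^{j+1}v=0$. By Lemma \ref{period}, translation by $m^ju$ fixes the functions on $\ZZ^j(X)$. The claim follows by induction on $j$.
\end{proof}

Suppose that Theorem \ref{gowers}(i) fails for some $k,m,\delta$. For each $n$, take a counterexample $G_n,f_n,q_n,r_n$ with $\eps=1/n$. Let $H_n=(\Z/Ln!\Z)^{r_n}$, and pull $f_n$ back to $H_n$, which does not change its Gowers norm. Let $H_*$ be the ultraproduct of the $H_n$ along a non-principal ultrafilter, and let $f$ be the standard part of the ultralimit of the $f_n$. Let $\lambda_d$ be Loeb measure on the group $C^d(H_*)$ of cubes $\omega\mapsto x+\omega\cdot h$. Below, an \emph{internal polynomial} is an ultralimit of polynomials on the $H_n$ of bounded degree with values in a fixed finite subgroup of $\T$.

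Internal polynomials of degree $\le d$ form a divisible group. Indeed, take a root on $\Z^{r_n}$ using \eqref{newton}; by Lemma \ref{period} it descends to $H_n$ for large $n$. We also need the majority vote argument of \cite{akklr}.

\begin{lemma}\label{vote}
Let $A\le\T$ be finite. If $P\colon H_*\to A$ is Loeb measurable and $\Delta^{d+1}P=0$ almost everywhere, then $P$ agrees almost everywhere with an $A$-valued internal polynomial of degree $\le d$.
\end{lemma}

\begin{proof}
We may assume that $P$ is internal. Put $D(x,h)=\sum_\omega(-1)^{|\omega|}P(x+\omega\cdot h)$ for $h\in H_*^{d+1}$. Fix $x$ and choose $h$ at random. Replacing $h_1$ by an independent $h_1'$ changes $D(x,h)$ by $D(x+h_1,h_1'-h_1,h_2,\dots,h_{d+1})$, which vanishes almost surely. The same holds for the other coordinates, so $D(x,\cdot)$ is almost everywhere equal to a constant $a(x)$. The function $a$ is internal, being the most popular value, and it vanishes almost everywhere.

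Let $c$ be any $(d+1)$-cube, and now let $h_1,\dots,h_{d+1}$ be independent random $(d+1)$-cubes. Almost surely $a(c(\nu))=D(c(\nu),h(\nu))$ for every vertex $\nu$, and then
\[
\Delta^{d+1}(P-a)(c)=-\sum_{\omega\ne0}(-1)^{|\omega|}\Delta^{d+1}P(c+\omega\cdot h).
\]
Each cube $c+\omega\cdot h$ is uniformly distributed, so the right-hand side vanishes almost surely. Thus $P-a$ is the required polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gowers}(i)]
We use a variant of the correspondence principle of \cite{jt} that also supplies roots. We claim that there are a countable subgroup $\Gamma\le H_*$ and a countable $\Gamma$-invariant algebra $\mathcal B$ of internal sets with the following properties.
\begin{itemize}
\item[(a)] $f$ is $\sigma(\mathcal B)$-measurable.
\item[(b)] For each box $B=\{c\in C^d(H_*):c(\omega)\in B_\omega\text{ for all }\omega\}$ with $B_\omega\in\mathcal B$, the function $a_B(c)=\operatorname{st}\E_{h\in H_*}1_B(c+h)$ lies in the closed convex hull in $L^2(\lambda_d)$ of the translates $1_B(\cdot+\gamma)$, $\gamma\in\Gamma$.
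\item[(c)] If an internal polynomial of degree $\le d$ agrees with a $\mathcal B$-simple function $H_*\to\Q/\Z$ off a set of measure less than $2^{-d-2}$, then it has roots of all orders that are $\mathcal B$-simple internal polynomials of degree $\le d$.
\end{itemize}
Each instance of these conditions is met by adding countably many sets or group elements. For (b), this is because the average of $t$ random translates of $1_B$ approximates $a_B$ with mean square error at most $1/t$. For (c), the argument for \eqref{small} shows that $d$ and the simple function determine the polynomial. Enlarging $\Gamma$ and $\mathcal B$ in countably many rounds proves the claim.

Let $W$ be a Lebesgue model of the separable $\Gamma$-system $(H_*,\sigma(\mathcal B),\lambda_0)$. By (b) with $d=0$ it is ergodic. Moreover $\mu_W^{[d]}$ agrees with $\lambda_d$ on boxes. Indeed, if this holds for $d$, then (b) shows that $a_{B'}$ is the projection of $1_{B'}$ to the invariant functions, and so
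\[
\mu_W^{[d+1]}(B\times B')=\int1_B\,a_{B'}\,d\lambda_d=\lambda_{d+1}(B\times B').
\]
It follows that $\|f\|_{U^{k+1}(W)}\ge\delta$. It also follows, by Lemma \ref{vote}, that every element of $\Tor_d(W)$ is represented by an internal polynomial. By (c), $\Tor_d(W)$ is divisible.

The function $f$ is $m\Gamma$-invariant, so it has non-zero conditional expectation on $X=\ZZ^k(W_m)$. By Lemma \ref{td}(i) and Theorem \ref{core}, $X$ has $m$-torsion structure groups and is a factor of the Weyl system $\Ab^k(W)=U$. By Lemma \ref{exponent}, $f$ correlates with a character of $U/MU$. Thus $\int f\,e(-P)\ne0$ for some $P\in\Poly_{\le k}(W)$ with $MP=0$. By Lemma \ref{vote}, $P$ is an ultralimit of polynomials $P_n\in\Poly_{\le k}(H_n)$ with $MP_n=0$. These have period $M^k=L$ by Lemma \ref{period}, which contradicts the choice of the $f_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gowers}(ii)]
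As in \cite{jst}, we use residues to construct the section. Write $G=\bigoplus_{i=1}^r\Z/d_i\Z$, where $d_i$ is a power of a prime $p_i$. Apply (i) to the natural map $q\colon H=(\Z/L\Z)^r\to G$. Let $e_i$ be the component of the $i$-th basis vector of $H$ in the Sylow $p_i$-subgroup, and let $|x_i|\in\{0,\dots,d_i-1\}$ represent $x_i$. The maps $\sigma(x)=t+\sum_i|x_i|e_i$, for $t\in\ker q$, are sections of $q$ whose images partition $H$. One of them therefore gives a correlation greater than $\eps$.

Split $P=\sum_{p\mid m}P_p$ according to the Sylow decomposition of $\frac1L\Z/\Z$. By Lemma \ref{period}, $P_p$ is invariant under $e_i$ when $p_i\ne p$. By \eqref{newton}, $P_p\circ\sigma$ is then a sum of functions that each involve at most $k$ of the coordinates $x_i$ with $p_i=p$. Each summand is a map from a $p$-group $E$ of order at most $m^k$ to a cyclic group of order $p^a\le L$. Every such map is a polynomial, since the augmentation ideal of $(\Z/p^a\Z)[E]$ is nilpotent. Only finitely many pairs $(E,p^a)$ occur, so the degrees are bounded in terms of $k$ and $m$.
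\end{proof}

\appendix

\section{Background from Host--Kra theory}\label{app}

Let $X$ be an ergodic $\Gamma$-system. The system $X^{[n]}$ is $X^{\{0,1\}^n}$ with the diagonal action and the measure $\mu^{[n]}$. Here $\mu^{[0]}=\mu$, and $\mu^{[n+1]}$ is the relatively independent square of $\mu^{[n]}$ over the invariant sets. For $n\ge1$, the quantity $\|f\|_{U^n}^{2^n}$ is the integral of $\prod_\omega f(x_\omega)$ against $\mu^{[n]}$, with the factors for odd $|\omega|$ conjugated. On a finite group this is the Gowers norm. We write $\Delta^nP(x)=\sum_\omega(-1)^{|\omega|}P(x_\omega)$.

The following standard facts are all that we take from Host--Kra theory, and they are also assumed in \cite{jst}. They are proved for $\Z$ in \cite[Sections 3, 4 and 6]{hk}. The proofs apply to all countable abelian groups; see \cite[Sections 3, 4 and Appendix A]{btz}.

\begin{proposition}\label{background}\
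\begin{itemize}
\item[(i)] The measure $\mu^{[n]}$ is invariant under the symmetries of $\{0,1\}^n$, has marginal $\mu^{[l]}$ on each face of dimension $l$, and is respected by factor maps. The integral $\int\bigotimes_\omega f_\omega\,d\mu^{[n]}$ is the iterated limit of the F{\o}lner averages of $\int\prod_\omega f_\omega\circ T^{\omega\cdot\gamma}\,d\mu$ in $\gamma_1,\dots,\gamma_n$. Its modulus is at most $\prod_\omega\|f_\omega\|_{U^n}$.
\item[(ii)] For bounded $f$, one has $\|f\|_{U^{k+1}}=0$ if and only if $\E(f|\ZZ^k(X))=0$. A factor of $X$ has order $k$ if and only if it is a factor of $\ZZ^k(X)$.
\item[(iii)] If $X$ has order $k\ge1$, then $X=\ZZ^{k-1}(X)\rtimes_\rho V$ for a compact group $V$, and there is $F\in\M(\ZZ^{k-1}(X)^{[k]},V)$ with $\Delta^k\rho_\gamma=\partial_\gamma F$ for all $\gamma$.
\end{itemize}
\end{proposition}

We use them mainly through three well-known consequences.

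\begin{lemma}\label{cubes}
In parts (ii) and (iii), let $X,V,F$ be as in Proposition \ref{background}(iii), with vertical coordinate $v$.
\begin{itemize}
\item[(i)] A function $P$ is a polynomial of degree $\le d$ if and only if $\Delta^{d+1}P=0$ almost everywhere. In that case it is $\ZZ^d(X)$-measurable.
\item[(ii)] Almost everywhere $\Delta^{k+1}v(x)=F(c_0)-F(c_1)$, where $(c_0,c_1)$ is the image of $x$ in $\ZZ^{k-1}(X)^{[k+1]}$.
\item[(iii)] Rotating by $u\in V$ at the vertices of a face of codimension $\min(k,n)$ preserves $\mu^{[n]}$.
\end{itemize}
\end{lemma}

\begin{proof}
A function on $X^{[n]}$ is invariant exactly when it takes equal values on the two halves of almost every point of $X^{[n+1]}$. So $\Delta^{d+1}P=0$ if and only if $\Delta^d\partial_\gamma P=0$ for all $\gamma$, and the first claim of (i) follows by induction. For the second we may take $P$ to be $\T$-valued. Then $\int f\,e(-P)\,d\mu$ is an integral over $X^{[d+1]}$ with $f$ at one vertex and $e(\pm P)$ at the others, so it vanishes whenever $\E(f|\ZZ^d(X))=0$.

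Part (ii) holds because $\Delta^kv-F$ is invariant on $X^{[k]}$.

For (iii), let $S$ be the rotation by $u$. For bounded $f$ we have $\E(f\circ S-f|\ZZ^{k-1}(X))=0$, so $\|f\circ S-f\|_{U^k}=0$. By the inequality in Proposition \ref{background}(i), applying $S$ at one vertex preserves $\mu^{[k]}$. Taking marginals gives the case $n<k$. If $R$ is an automorphism of $X^{[n]}$, then $R\times R$ is an automorphism of $X^{[n+1]}$. Together with symmetry, this gives the case $n>k$.
\end{proof}

\end{document}
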